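\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sW}{\mathscr W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{{\sf G}}
\newcommand{\D}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{{\sf Dom}}
\DeclareMathOperator{\im}{{\sf Im}}
\DeclareMathOperator{\re}{{\sf Re}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
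\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and Sufficient Conditions for Resolvent Estimates\\ and Smoothing on Graded Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the bounded operators $V$ on a graded Lie group such that $V|H|^{1/2}$ is globally $H$-smooth for every homogeneous self-adjoint operator $H$. For products of a moderate radial weight and a moderate function of a Rockland operator, the criterion consists of two explicit integral conditions. Exchanging a supremum and an integral in one of them gives the exact criterion for left invariant operators, which therefore satisfy an endpoint estimate that is false in general. The same criteria govern uniform resolvent estimates. For pure powers, the admissible exponents are exactly those strictly between half the largest dilation weight and half the homogeneous dimension; on each graded group a single positive Rockland operator excludes all the others. The range is also sharp for some sublaplacian in every step, and we find the exact range for all sublaplacians of step two.
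\end{abstract}

\section{Introduction}\label{intro}

Throughout this article $\G$ is a graded Lie group; $N$, $M$ and $r$ stand for its dimension, its homogeneous dimension and its largest dilation weight (the step, if $\G$ is stratified). We fix a homogeneous quasi-norm $[\cdot]$ and a positive Rockland operator $\cR$ of degree $q$, and we set $\D:=\cR^{1/q}$. By a {\it homogeneous operator} we mean a self-adjoint operator $H$ in $\cH:=L^2(\G)$ which is homogeneous of some order $\alpha\ne0$ under the dilations. For $V\in\mathbb B(\cH)$ we study the smoothing estimate
\begin{equation}\label{S}
\int_\R\big\|V|H|^{1/2}e^{itH}u\big\|^2dt\le C\|u\|^2,\qquad u\in\Dom(|H|^{1/2}),
\end{equation}
which says that $V|H|^{1/2}$ is globally $H$-smooth in the sense of Kato \cite{Ka}, and the stronger resolvent estimate
\begin{equation}\label{R}
\sup_{z\notin\R}\big\|V|H|(H-z)^{-1}V^*\big\|\le C.
\end{equation}

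M\u antoiu \cite{Ma} found operators $V$ for which these hold for all injective $H$ of positive order. For $\theta\in(1/2,1]$ he obtained $V=(1+[x])^{-\theta r}(1+\D)^{-\theta r}$ and, on stratified groups with $M\ge3$,
\begin{equation}\label{old}
V=(1+[x])^{-\theta(r-1)}[x]^{-\theta}(1+\D)^{-\theta(r-1)}\D^{-\theta}.
\end{equation}
Both have the form $V=\psi([x])\varphi(\D)$. We determine all the admissible operators of this form, under the following mild regularity assumption.

\begin{Definition}\label{moderate}
A pair of functions $\psi:(0,\infty)\to[0,\infty)$, $\varphi:(0,\infty)\to(0,\infty)$ is {\rm moderate} if, for some $L\ge0$, the function $\rho^{-L}\psi(\rho)$ is non-increasing, $\varphi$ is of class $C^1$ and $|\lambda\varphi'(\lambda)|\le L\varphi(\lambda)$.
\end{Definition}

Theorem \ref{main} states that, for a moderate pair, {\it $V=\psi([x])\varphi(\D)$ is bounded and satisfies \eqref{S} for every homogeneous $H$ if and only if}
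\begin{equation}\label{H}
\sup_{R>0}\ \int_0^R\psi(\rho)^2\rho^{M-1}d\rho\int_0^{1/R}\varphi(\lambda)^2\lambda^{M-1}d\lambda<\infty
\end{equation}
{\it and}
\begin{equation}\label{U}
\int_1^\infty\sup_{\lambda>0}\big[\psi(s/\lambda)\varphi(\lambda)\big]^2s^{r-1}ds<\infty.
\end{equation}
By Theorem \ref{invariant}, {\it the same is true for the class of left invariant homogeneous operators, with \eqref{U} replaced by}
\begin{equation}\label{I}
\sup_{\lambda>0}\int_1^\infty\big[\psi(s/\lambda)\varphi(\lambda)\big]^2s^{r-1}ds<\infty.
\end{equation}
In both statements one may write \eqref{R} instead of \eqref{S}, and the constants depend on $H$ only through its order. The two operators of M\u antoiu above are particular cases, with $\psi(s/\lambda)\varphi(\lambda)\le s^{-\theta r}$.

\smallskip
Here are two consequences. On every graded group, and for every homogeneous $H$, one has the scale invariant estimate
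\begin{equation}\label{power}
\int_\R\big\|[x]^{-\theta}\D^{-\theta}|H|^{1/2}e^{itH}u\big\|^2dt\le C\|u\|^2
\end{equation}
whenever $r/2<\theta<M/2$. This is the whole range: by Proposition \ref{rockland}, every graded group carries a positive Rockland operator for which \eqref{power} is false for all the other $\theta\ge0$. Secondly, if $H$ is left invariant and $N\ge2$, the critical exponent is reached in the form
\begin{equation}\label{end}
\sup_{y\in\G,\,R>0}\ \frac1{R^r}\int_\R\int_{[y^{-1}x]\le R}\big|\D^{-r/2}|H|^{1/2}e^{itH}u\big|^2dx\,dt\le C\|u\|^2.
\end{equation}
Without invariance this fails, even for a single ball.

\smallskip
Behind these results lies an abstract one. Let $A$ be the generator of dilations. The Limiting Absorption Principle of \cite[Th.\,2.4]{Ma} is based on the interpolation space $(\cH,\Dom A)_{1/2,1}$. We prove it, with explicit constants, in a larger space of Wiener type, and we show that no further vector can be added. It follows that {\it a bounded operator $V$ satisfies \eqref{S} for all homogeneous $H$ exactly when $V=B\,m(A)$, with $B$ bounded and $m\in L^2(\R)\cap L^\infty(\R)$.}

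\smallskip
A particular operator can do better than the general rule. For a sublaplacian $\Delta$ of step $r\ge2$ we show that the infimum of the exponents allowed in \eqref{power} lies in $[1,r/2]$, and that both extreme values occur in every step. In step two we obtain the complete answer: the Kato--Yajima operator $[x]^{-1}$ is $\Delta$-smooth if and only if all the skew forms $\ell([\cdot,\cdot])$ on the first layer are degenerate. The exact range for an arbitrary individual sublaplacian of step at least three is not determined here.

\smallskip
For $\G=\R^N$ and smooth elliptic Fourier multipliers, \eqref{power} is known; see Kato and Yajima \cite{KY} and Ruzhansky and Sugimoto \cite{RSu1}. For dispersive symbols, estimates of type \eqref{end} go back to Kenig, Ponce and Vega \cite{KPV}, and for radial symbols a criterion on radial weights is due to Walther \cite{Wa}. For homogeneous $C^1$ symbols $b$, with no dispersiveness, Hoshiro \cite{Ho} proved that $\la x\ra^{-s}\la D\ra^{-s}|b(D)|^{1/2}$ is $b(D)$-smooth if $s>1/2$. It is noted in \cite[Sect.\,2.2]{RSu2} that an estimate conjectured there would improve $\la D\ra^{-s}$ to $\la D\ra^{-1/2}$. Theorem \ref{invariant} gives this improvement unconditionally, for measurable symbols.

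\smallskip
In the non-commutative case, the closest work after \cite{Ma} is that of Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS}. It gives sufficient conditions on the Heisenberg group, for operators commuting with the sublaplacian and comparable to one of its powers. Their weights are not radial, and their estimates are complementary to ours. Our counterexamples are inspired by the travelling waves of Bahouri, G\'erard and Xu \cite{BGX}. The influence of the radical of $\ell([\cdot,\cdot])$ on dispersion in step two is studied in \cite{BFG}. Obstructions to smoothing on the Engel group, and wave packets made of matrix coefficients, appear in \cite{Be} and in the references given there.

\smallskip
Section \ref{resolvent} contains the abstract resolvent estimate. In place of the differential inequalities of \cite{Ma} we use the classical Mellin diagonalization of $A$. In Section \ref{smooth} we derive the description of the operators $V$ from Maurey's factorization theorem. Section \ref{groups} is concerned with the size of $A$ on functions localized in space and frequency. The two criteria and the extremal Rockland operators are in Section \ref{graded}, and sublaplacians are treated in Section \ref{stratified}.

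\section{Optimal resolvent estimates for homogeneous operators}\label{resolvent}

In this section and the next one, $W(t)=e^{itA}$ is a strongly continuous unitary group in a separable Hilbert space $\cH$. Scalar products are linear in the first argument and $\|v\|_A^2:=\|v\|^2+\|Av\|^2$.

\begin{Definition}
A self-adjoint operator $H$ is {\rm homogeneous of order} $\alpha\in\R\setminus\{0\}$ if $W(-t)HW(t)=e^{\alpha t}H$ for all $t\in\R$.
\end{Definition}

The kernel of $H$ and its positive and negative spectral subspaces $\cH_\pm$ reduce $W$. In $\cH_\pm$ the operator $S:=\alpha^{-1}\log|H|$ satisfies $W(-t)SW(t)=S+t$. By the Stone--von Neumann theorem we may identify
\begin{equation}\label{model}
\cH_\pm=L^2(\R,ds;\mathcal K_\pm),\qquad H=\pm e^{\alpha s},\qquad A=i\partial_s,
\end{equation}
for some Hilbert spaces $\mathcal K_\pm$. The transformation $\widehat v(\tau):=(2\pi)^{-1/2}\int e^{i\tau s}v(s)ds$ turns $A$ into multiplication by $\tau$. If $H$ is positive and injective, and $\beta\in C^1(0,\infty)$ is bounded together with $\lambda\beta'(\lambda)$, then \eqref{model} gives
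\begin{equation}\label{comm}
A\beta(H)v=\beta(H)Av+i\alpha H\beta'(H)v,\qquad v\in\Dom A.
\end{equation}
We say that $v$ has {\it $H$-support} in an interval $J$ if $\one_J(H)v=v$. By \eqref{model}, this property passes from $v\in\Dom A$ to $Av$.

\smallskip
For $v\in\cH$, let $\gamma_v\ge0$ be the square root of the density of the absolutely continuous part of the measure $\la\one_{(\cdot)}(A)v,v\ra$. We define
$$
|v|_1:=\int_\R\gamma_v(\tau)\,d\tau,\qquad\|v\|_\sW:=\|v\|+|v|_1,\qquad\sW:=\{v\in\cH\mid|v|_1<\infty\}.
$$
One has $\gamma_{v+w}\le\gamma_v+\gamma_w$ and $\|\gamma_v\|_{L^2}\le\|v\|$. By Fatou's lemma, $\|\cdot\|_\sW$ is lower semicontinuous on $\cH$, so $\sW$ is a Banach space. For $a>0$, the Cauchy--Schwarz inequality with the weight $a^2+\tau^2$ gives $|v|_1^2\le\pi(a\|v\|^2+a^{-1}\|Av\|^2)$. Optimizing in $a$, as in Carlson's inequality, we get
\begin{equation}\label{carlson}
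\|v\|_\sW\le4\,\|v\|^{1/2}\|v\|_A^{1/2}.
\end{equation}

\begin{Theorem}\label{LAP}
Let $H$ be homogeneous of order $\alpha$. For all $v,w\in\sW$ and $z\notin\R$,
$$
\big|\big\la|H|(H-z)^{-1}v,w\big\ra\big|\le\|v\|\,\|w\|+|\alpha|^{-1}|v|_1|w|_1.
$$
\end{Theorem}

\begin{Remark}
By \eqref{carlson} one has $(\cH,\Dom A)_{1/2,1}\subset\sW$. In view of \cite[Lemma 3.3]{Ma}, the theorem contains \cite[Th.\,2.4]{Ma}. Membership in $\sW$ does not require any regularity of positive order: if $\gamma_v$ is the characteristic function of $\bigcup_{n\ge1}[2^n,2^n+n^{-2}]$, then $v\in\sW$, but $v\notin\Dom|A|^\epsilon$ for every $\epsilon>0$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{LAP}]
1. Let $v_\pm$ be the components of $v$ in $\cH_\pm$. Since $\gamma_v^2\ge\gamma_{v_+}^2+\gamma_{v_-}^2$, Minkowski's inequality gives $|v_+|_1^2+|v_-|_1^2\le|v|_1^2$. The kernel of $H$ does not contribute, and in $\cH_-$ the operator equals $-|H|(|H|+z)^{-1}$. So we may assume that $H$ is positive and injective. Replacing $H$ by $H/|z|$, we may also assume that $z=-e^{i\vartheta}$ with $|\vartheta|<\pi$.

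2. In the model \eqref{model}, $H(H-z)^{-1}$ is multiplication by
$$
\frac{e^{\alpha s}}{e^{\alpha s}+1}+F(s),\qquad F(s):=\frac{e^{\alpha s}}{e^{\alpha s}+e^{i\vartheta}}-\frac{e^{\alpha s}}{e^{\alpha s}+1}.
$$
The first term contributes at most $\|v\|\|w\|$, and $F$ is bounded and integrable. Recall that
$$
\int_0^\infty\frac{\lambda^\zeta\,d\lambda}{\lambda+e^{i\vartheta}}=-\frac{\pi e^{i\vartheta\zeta}}{\sin\pi\zeta},\qquad-1<\re\zeta<0.
$$
We subtract the same formula with $\vartheta=0$ and continue analytically to $\zeta=i\sigma$, where $\sigma:=\tau/\alpha$. This yields
$$
\Big|\int_\R e^{i\tau s}F(s)ds\Big|=\frac\pi{|\alpha|}\,\frac{|1-e^{-\vartheta\sigma}|}{\sinh\pi|\sigma|}\le\frac\pi{|\alpha|}\,\frac{e^{\pi|\sigma|}-1}{\sinh\pi|\sigma|}\le\frac{2\pi}{|\alpha|}.
$$
Thus $\widehat{Fv}$ is the convolution of $\widehat v$ with a function bounded by $1/|\alpha|$. Since $\gamma_v(\tau)=\|\widehat v(\tau)\|$, we get $|\la Fv,w\ra|\le|\alpha|^{-1}|v|_1|w|_1$.
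\end{proof}

From now on we assume that {\it $\cH$ carries at least one positive injective homogeneous operator}; in $L^2(\G)$ one can take $\D$. Then $\cH=L^2(\R;\mathcal K)$, $A=i\partial_s$ and $\gamma_v=\|\widehat v(\cdot)\|_{\mathcal K}$. The next result shows that $\sW$ cannot be enlarged.

\begin{Proposition}\label{optimal}
For every $v\in\cH$ and $\alpha\ne0$ there is a positive injective operator $H$, homogeneous of order $\alpha$, such that
$$
\sup_{\im z>0}\im\big\la H(H-z)^{-1}v,v\big\ra=\frac{|v|_1^2}{2|\alpha|}\in[0,\infty].
$$
\end{Proposition}

\begin{proof}
Fix a unit vector $e\in\mathcal K$. There is a measurable family of unitary operators $U(\tau)$ in $\mathcal K$ with $U(\tau)\widehat v(\tau)=\gamma_v(\tau)e$: one multiplies by a phase that makes $\la\widehat v(\tau),e\ra$ real and then, if needed, applies a reflection. This family defines a unitary operator $U$ commuting with $W$, and $(Uv)(s)=b(s)e$ with $\widehat b=\gamma_v$. For $H:=U^*e^{\alpha s}U$ we have
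$$
\im\big\la H(H-z)^{-1}v,v\big\ra=\frac1{|\alpha|}\int_0^\infty\frac{\im z}{|\lambda-z|^2}\,\big|b(\alpha^{-1}\log\lambda)\big|^2d\lambda.
$$
The supremum of this Poisson integral is $\pi|\alpha|^{-1}\|b\|_\infty^2$. Finally, $\|b\|_\infty=(2\pi)^{-1/2}|v|_1$. Indeed, the inequality $\le$ is Fourier inversion. For the converse we convolve $b$ with a Gaussian approximate identity, evaluate at $0$, and use $\widehat b\ge0$ and monotone convergence.
\end{proof}

\section{Universally smooth operators under homogeneity}\label{smooth}

We first adapt Kato's criterion to our operators.

\begin{Lemma}\label{kato}
Let $V\in\mathbb B(\cH)$ and let $H$ be homogeneous. The best constant in \eqref{S} is
\begin{equation}\label{best}
2\sup\big\{\im\big\la|H|(H-z)^{-1}V^*f,V^*f\big\ra\ \big|\ \|f\|=1,\ \im z>0\big\}.
\end{equation}
In particular, \eqref{R} implies \eqref{S}. The best constant does not change if $V$ is replaced by $VW(\sigma)$.
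\end{Lemma}

\begin{proof}
For a bounded operator $K$, the best constant in $\int\|Ke^{itH}u\|^2dt\le C\|u\|^2$ is twice the supremum of $\im\la(H-z)^{-1}K^*f,K^*f\ra$ over $\|f\|=1$, $\im z>0$; see \cite[Th.\,5.1]{Ka}. We apply this to $K=V|H|^{1/2}\one_{[-n,n]}(H)$ and let $n\to\infty$, using Fatou's lemma on one side and monotone convergence on the other. The last assertion follows from $W(\sigma)|H|(H-z)^{-1}W(-\sigma)=|H|(H-e^{\alpha\sigma}z)^{-1}$.
\end{proof}

We also need the following case of Maurey's theorem \cite[Th.\,2]{Mau}. {\it Let $\mathcal F$ be a set of non-negative measurable functions on $\R$ such that
\begin{equation}\label{maurey}
\int_\R\Big(\sum_ia_i^2F_i^2\Big)^{1/2}\le C\Big(\sum_ia_i^2\Big)^{1/2}
\end{equation}
for all finite families $F_i\in\mathcal F$, $a_i\in\R$. Then there is a strictly positive $m_0\in L^2(\R)$ with $\|F/m_0\|_{L^2}\le1$ for all $F\in\mathcal F$.}

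\begin{Theorem}\label{factor}
Let $V\in\mathbb B(\cH)$ and $\alpha_0\ne0$. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] \eqref{S} holds for every positive injective $H$ of order $\alpha_0$, with a constant that may depend on $H$.
\item[(b)] $V^*\cH\subset\sW$.
\item[(c)] $V=B\,m(A)$ for some $B\in\mathbb B(\cH)$ and $m\in L^2(\R)\cap L^\infty(\R)$.
\item[(d)] \eqref{S} and \eqref{R} hold for every homogeneous $H$, of any order $\alpha$, with $C=C_V(1+|\alpha|^{-1})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b). For $f\in\cH$, apply Lemma \ref{kato} to the operator $H$ that Proposition \ref{optimal} attaches to $v=V^*f$.

(b)$\Rightarrow$(c). By the Closed Graph Theorem, $|V^*f|_1\le C\|f\|$. Let $\|f_i\|\le1$ and let $\epsilon_i$ be independent random signs. Khintchine's inequality in $\mathcal K$, applied for each $\tau$, gives
$$
\int_\R\Big(\sum_ia_i^2\gamma_{V^*f_i}^2\Big)^{1/2}\le\sqrt3\ \mathbb E\,\Big|V^*\sum_i\epsilon_ia_if_i\Big|_1\le\sqrt3\,C\Big(\sum_ia_i^2\Big)^{1/2}.
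$$
So $\mathcal F=\{\gamma_{V^*f}\mid\|f\|\le1\}$ satisfies \eqref{maurey}, and $m_0(A)^{-1}V^*$ is bounded for some positive $m_0\in L^2(\R)$. Put $m:=\min(m_0,1)$. As $m^{-2}\le m_0^{-2}+1$, the operator $B^*:=m(A)^{-1}V^*$ is bounded.

(c)$\Rightarrow$(d). We have $\gamma_{V^*f}=|m|\gamma_{B^*f}$, hence $V^*\in\mathbb B(\cH,\sW)$, and Theorem \ref{LAP} and Lemma \ref{kato} apply. Obviously (d) implies (a).
\end{proof}

\section{Localization operators on graded Lie groups}\label{groups}

Our reference for graded groups is \cite{FR}. The Lie algebra is $\g=\fv_1\oplus\dots\oplus\fv_r$, with $[\fv_k,\fv_l]\subset\fv_{k+l}$ and $\fv_r\ne\{0\}$. We choose an adapted basis $X_1,\dots,X_N$ of left invariant vector fields, with weights $\nu_1\le\dots\le\nu_N=r$ and exponential coordinates $x_i$. The dilation $\delta_\lambda$ multiplies $x_i$ by $\lambda^{\nu_i}$, one has $M=\sum\nu_i$, and $[x]\asymp\sum|x_i|^{1/\nu_i}$. The unit is ${\sf e}$ and $B_R:=\{[x]\le R\}$. The layer $\fv_r$ is central, so $X_i=\partial/\partial x_i$ when $\nu_i=r$. The signs $\lesssim$ and $\asymp$ denote inequalities up to constants independent of the functions and indices that vary.

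\smallskip
We apply the previous sections to $W(t)u:=e^{Mt/2}u\circ\delta_{e^t}$. Writing the vector field that generates the dilations as $\sum p_iX_i$, with smooth real coefficients, we have $iA=\sum p_iX_i+M/2$. By skew-symmetry,
\begin{equation}\label{generator}
iAg=\sum_{i=1}^NX_i(p_ig)-\frac M2g,\qquad g\in C_c^\infty(\G).
\end{equation}

A Rockland operator is a homogeneous left invariant differential operator which is injective on the smooth vectors of each non-trivial irreducible unitary representation. Positive Rockland operators are essentially self-adjoint on $C_c^\infty(\G)$ and their closures are injective. Thus $\D$ is positive, injective and homogeneous of order $1$. We use three further facts.
\begin{enumerate}
\item[(F1)] If $Y$ is a left invariant differential operator, homogeneous of degree $\nu$, then $\|Yu\|\lesssim\|\D^\nu u\|$ on $\Dom\D^\nu$ \cite[Th.\,4.4.16]{FR}.
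\item[(F2)] If $\beta\in C_c^\infty(0,\infty)$, then $\beta(\D)u=u*\kappa$ for a Schwartz function $\kappa$ (Hulanicki's theorem, \cite[Sect.\,4.5]{FR}).
\item[(F3)] If $\pi$ is irreducible and non-trivial, $d\pi(\cR)$ has a smooth eigenvector with a positive eigenvalue \cite{ER}.
\end{enumerate}

Fix a smooth $\eta\ge0$ supported in $[1,4]$, with $\sum_{k\in\Z}\eta(2^{-k}\lambda)=1$ for $\lambda>0$. Let $P_k:=\eta(2^{-k}\D)$. Its kernel $\kappa_k=2^{kM}\kappa_0\circ\delta_{2^k}$ has $\D$-support in $[2^k,2^{k+2}]$. Since $P_0$ is positive and non-zero, $\kappa_0$ is a non-zero function of positive type, so $\kappa_0({\sf e})>0$. We write $\cH_c$ for the space of vectors with $\D$-support in some compact subinterval of $(0,\infty)$.

\smallskip
The top layer provides two injective homogeneous operators of order $r$,
$$
T:=-iX_N,\qquad\bT:=\Big(-\sum_{\nu_i=r}X_i^2\Big)^{1/2}.
$$
Being functions of the generators of central translations, they commute strongly with every left invariant self-adjoint operator, in particular with $\D$. By (F1) there is $C_0$ such that $\Theta:=C_0^{-1}\bT\D^{-r}$, defined by the joint functional calculus, satisfies $0\le\Theta\le1$. The projections
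$$
E_d:=\one_{[0,2^{-d}]}(\Theta),\qquad d=0,1,2,\dots
$$
commute with $\D$, $\bT$ and $W$, and $E_0={\sf Id}$.

\begin{Lemma}\label{local}
Let $j\in\Z$ and let $g\in\cH$ vanish outside $B_{2^{j+1}}$. Then $P_kg\in\Dom A$ for all $k$, and the following hold.
\begin{enumerate}
\item[(i)] If $j+k\le0$, then $\|P_kg\|_A\lesssim2^{M(j+k)/2}\|g\|$.
\item[(ii)] There are numbers $a_k\ge0$ with $\sum_ka_k^2\lesssim\|g\|^2$ such that, if $j+k\ge1$ and $0\le d\le j+k$,
$$
\|P_kg\|\le a_k,\qquad\|E_dP_kg\|_A\le2^{r(j+k)-d}a_k.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The unitary operator $W(\log2)$ commutes with $A$ and $E_d$, and it changes $(j,k)$ into $(j-1,k+1)$. So we are free to normalize one of the two indices.

(i) Take $k=0$, $j\le0$. Then $P_0g=\int g(y)\kappa_0(y^{-1}\cdot)\,dy$. The functions $\kappa_0(y^{-1}\cdot)$, $y\in B_2$, form a bounded set in the Schwartz space, hence in $\Dom A$. Therefore $\|P_0g\|_A\lesssim\|g\|_{L^1}\lesssim2^{Mj/2}\|g\|$.

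(ii) Take $j=0$, $k\ge1$, and let $P_k':=2^{-k}\D\,\eta'(2^{-k}\D)$. If $\nu_i=r$ put $h_i:=p_ig$. If $\nu_i<r$ put $h_i:=(1+\D)^{-\nu_i}X_i(p_ig)$; the operator $(1+\D)^{-\nu_i}X_i$ extends boundedly to $\cH$ by (F1) and duality. In both cases $\|h_i\|\lesssim\|g\|$. From \eqref{comm} and \eqref{generator} we get
$$
iAP_kg=\sum_{\nu_i=r}X_iP_kh_i+\sum_{\nu_i<r}(1+\D)^{\nu_i}P_kh_i-\frac M2P_kg-P_k'g.
$$
This holds first for $g\in C_c^\infty(B_3)$, and then for our $g$ because $A$ is closed. We apply $E_d$. In the first sum,
$$
\|E_dX_iP_kh_i\|\le\|\bT E_dP_kh_i\|\le C_02^{-d}\|\D^rP_kh_i\|\lesssim2^{rk-d}\|P_kh_i\|.
$$
The terms of the second sum are $\lesssim2^{(r-1)k}\|P_kh_i\|$, and $1\le2^{(r-1)k}\le2^{rk-d}$. Hence we can take for $a_k$ a fixed multiple of $\|P_kg\|+\|P_k'g\|+\sum_i\|P_kh_i\|$.
\end{proof}

\section{Criteria of global smoothness on graded Lie groups}\label{graded}

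Let $(\psi,\varphi)$ be a moderate pair. We say that $V=\psi([x])\varphi(\D)$ is {\it bounded} if $\|Vu\|\lesssim\|u\|$ on $\cH_c$, and we then keep the letter $V$ for its extension. This is the natural requirement for \eqref{R}, where $H=\D$ and $z\to0$ produce $VV^*$.

\begin{Theorem}\label{main}
The following assertions are equivalent.
\begin{enumerate}
\item[(a)] $V$ is bounded and \eqref{S} holds for every homogeneous operator $H$.
\item[(b)] $V$ is bounded and \eqref{R} holds for every homogeneous operator $H$.
\item[(c)] Conditions \eqref{H} and \eqref{U} are satisfied.
\end{enumerate}
In this case one can take $C=C_V(1+|\alpha|^{-1})$ for all $H$ of order $\alpha$.
\end{Theorem}

\begin{proof}
By Lemma \ref{kato}, (b) implies (a). Steps 1--3 prove (c)$\Rightarrow$(b) and Steps 4--5 prove (a)$\Rightarrow$(c).

\smallskip
1. Set $\psi_j:=\psi(2^j)$ and $\varphi_k:=\varphi(2^k)$. By Definition \ref{moderate}, $\psi_{j+1}\lesssim\psi\lesssim\psi_j$ on $[2^j,2^{j+1}]$ and $\varphi\asymp\varphi_k$ on $[2^k,2^{k+2}]$. Consequently $\Psi(R):=\int_0^R\psi^2\rho^{M-1}d\rho$ satisfies $\Psi(2R)\lesssim\Psi(R)$ and $\Psi(2^J)\asymp\sum_{j\le J}\psi_j^22^{jM}$. The same holds for $\varphi$, so \eqref{H} is equivalent to
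\begin{equation}\label{Hd}
\sup_{J\in\Z}\ \sum_{j\le J}\psi_j^22^{jM}\sum_{k\le-J}\varphi_k^22^{kM}<\infty.
\end{equation}
For $f\in\cH$, let $f_j$ be its restriction to $\{2^j\le[x]<2^{j+1}\}$. Fix a positive integer $K$ and put
$$
v_{jk}:=\varphi(\D)P_k\psi([x])f_j\quad\text{if }|j|,|k|\le K,\qquad v_{jk}:=0\quad\text{otherwise}.
$$
We split $v:=\sum_{j,k}v_{jk}$ as
$$
v=v_0+\sum_{n\ge1}v_n,\qquad v_0:=\sum_{j+k\le0}v_{jk},\qquad v_n:=\sum_{j+k=n}v_{jk}\quad(n\ge1).
$$
All the estimates will be uniform in $K$. By \eqref{comm}, on vectors with $\D$-support in $[2^k,2^{k+2}]$ the operator $\varphi(\D)$ has norm $\lesssim\varphi_k$, both for $\|\cdot\|$ and for $\|\cdot\|_A$. Two such vectors are orthogonal for both norms when their indices $k$ differ by at least $2$.

\smallskip
2. Lemma \ref{local}\,(i) gives
\begin{equation}\label{low}
\|v_0\|_A^2\lesssim\sum_k\varphi_k^22^{kM}\Big(\sum_{j\le-k}\psi_j2^{jM/2}\|f_j\|\Big)^2\lesssim\|f\|^2.
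\end{equation}
The last step uses \eqref{Hd} and the weighted Hardy inequality \cite{Mu} for non-negative sequences:
$$
\sum_Jb_J^2\Big(\sum_{j\le J}c_j\xi_j\Big)^2\le4\,\sup_J\Big(\sum_{j\le J}c_j^2\sum_{j\ge J}b_j^2\Big)\sum_j\xi_j^2.
$$

3. Lemma \ref{local}\,(ii), applied to each $\psi([x])f_j$, provides numbers $a_{jk}\ge0$ with $\sum_{j,k}a_{jk}^2\lesssim\|f\|^2$ and
\begin{equation}\label{blocks}
\|v_{jk}\|\le\psi_j\varphi_ka_{jk},\qquad\|E_dv_{jk}\|_A\le2^{rn-d}\psi_j\varphi_ka_{jk}\qquad(n=j+k\ge1,\ 0\le d\le n).
\end{equation}
Let $\omega_n:=\sup_{j+k=n}\psi_j\varphi_k$ and $c_n^2:=\sum_{j+k=n}a_{jk}^2$. By almost orthogonality,
\begin{equation}\label{diag}
\|v_n\|\lesssim\omega_nc_n,\qquad\|E_dv_n\|_A\lesssim2^{rn-d}\omega_nc_n\qquad(0\le d\le n).
\end{equation}
Set $\omega(s):=\sup_\lambda\psi(s/\lambda)\varphi(\lambda)$. The function $s^{-L}\omega(s)$ is non-increasing and $\omega_n\le\omega(2^n)$, so \eqref{U} implies $\sum_{n\ge1}2^{rn}\omega_n^2<\infty$. From \eqref{carlson}, \eqref{low} and \eqref{diag} with $d=0$ we obtain
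$$
\|v\|_\sW\lesssim\|f\|+\sum_{n\ge1}2^{rn/2}\omega_nc_n\lesssim\|f\|.
$$
If $f$ has compact support in $\G\setminus\{{\sf e}\}$, then $v=\sum_{|k|\le K}\varphi(\D)P_k\psi([x])f$ for large $K$. The uniform bound shows that $\psi([x])f\in\Dom\varphi(\D)$ and that $v\to\varphi(\D)\psi([x])f$ in $\cH$. By duality $V$ is bounded, and this limit is $V^*f$. Lower semicontinuity and density give $\|V^*f\|_\sW\lesssim\|f\|$ for all $f\in\cH$. Theorem \ref{LAP} now yields (b), with the stated constant.

\smallskip
4. We show that boundedness of $V$ implies \eqref{H}. Choose $c>0$ with $\re\kappa_0\ge c$ on $B_c$. For a finite set $F\subset\{k\le-J\}$ put
$$
u:=\varphi(\D)^{-1}\sum_{k\in F}\varphi_k^2\kappa_k\in\cH_c,\qquad\sigma:=\sum_{k\in F}\varphi_k^22^{kM}.
$$
Then $\|u\|^2\lesssim\sigma$, while $\re\varphi(\D)u\ge c\sigma$ on $B_{c2^J}$. In polar coordinates this gives $\sigma^2\Psi(c2^J)\lesssim\|Vu\|^2\lesssim\sigma$. Since $\Psi$ is doubling, \eqref{Hd} follows. In particular $\psi_j\varphi_{-j}\lesssim1$, so $\omega(1)<\infty$ and $\omega$ is bounded on each interval $[1,s_0]$.

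\smallskip
5. Fix $u\ne0$ with $\D$-support in $[1,2]$ and let $g:=|T|^{1/2}u\ne0$. The functions $\xi\mapsto\varphi(\lambda\xi)/\varphi(\lambda)$, $\lambda>0$, are uniformly Lipschitz on $[1,2]$, with values in $[2^{-L},2^L]$. By the Arzel\`a--Ascoli theorem, the vectors $g_\lambda:=\varphi(\lambda)^{-1}\varphi(\lambda\D)g$ form a relatively compact subset of $\cH$, and they stay away from $0$. So there is a fixed ball $B_R$ with $\|g_\lambda\|_{L^2(B_R)}\gtrsim1$ for all $\lambda$.

The operator $e^{itT}$ translates the coordinate $x_N$ by $t$. For $t\ge t_0$ it moves $B_R$ into a set $\{c\,t^{1/r}\le[x]\le C_1t^{1/r}\}$. Hence, for all $\lambda>0$ and $t\ge t_0$,
\begin{equation}\label{test}
\big\|VW(\log\lambda)|T|^{1/2}e^{itT}u\big\|=\varphi(\lambda)\big\|\psi([x]/\lambda)e^{itT}g_\lambda\big\|\gtrsim\psi\big(C_1t^{1/r}/\lambda\big)\varphi(\lambda).
\end{equation}
Under (a), Theorem \ref{factor} gives $V=B\,m(A)$. The left-hand side of \eqref{test} is then at most $\|B\|\,\|m(A)|T|^{1/2}e^{itT}u\|$. This bound is independent of $\lambda$, and it is square integrable in $t$ by Theorem \ref{factor} applied to $m(A)$. Thus $\int_{t_0}^\infty\omega(C_1t^{1/r})^2dt<\infty$. Together with Step 4, this is \eqref{U}.
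\end{proof}

For invariant operators an extra orthogonality is available, between different central frequencies.

\begin{Theorem}\label{invariant}
The following assertions are equivalent.
\begin{enumerate}
\item[(a)] $V$ is bounded and \eqref{S} holds for every left invariant homogeneous operator $H$.
\item[(b)] $V$ is bounded and \eqref{R} holds for every left invariant homogeneous operator $H$.
\item[(c)] Conditions \eqref{H} and \eqref{I} are satisfied.
\end{enumerate}
In this case one can take $C=C_V(1+|\alpha|^{-1})$ for all such $H$ of order $\alpha$.
\end{Theorem}

\begin{proof}
We keep the notation of the previous proof. Again (b) implies (a).

\smallskip
1. Assume (a). Step 4 above gives \eqref{H}, as well as the boundedness of $\omega$ on each $[1,s_0]$. The operator $T$ is left invariant. By Lemma \ref{kato}, the left-hand side of \eqref{test} is bounded in $L^2(dt)$ uniformly in $\lambda$, and \eqref{I} follows.

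\smallskip
2. From now on assume (c). Put $Q_l:=\eta(2^{-l}\bT)$ and
$$
\|w\|_*:=\Big(\sum_{l\in\Z}\|Q_lw\|_\sW^2\Big)^{1/2}\in[0,\infty].
$$
This quantity satisfies the triangle inequality, it is lower semicontinuous, and $\|w\|\lesssim\|w\|_*$. By \eqref{carlson} and \eqref{comm},
\begin{equation}\label{star}
\|w\|_*^2\lesssim\sum_l\|Q_lw\|\,\|Q_lw\|_A\lesssim\|w\|\,\|w\|_A.
\end{equation}
A left invariant $H$ commutes with each $Q_l$. Moreover $\sum Q_l={\sf Id}$, and $Q_lQ_{l'}=0$ if $|l-l'|\ge2$. Applying Theorem \ref{LAP} to the pairs $Q_lw$, $Q_{l'}w'$ we get
$$
\big|\big\la|H|(H-z)^{-1}w,w'\big\ra\big|\le3\big(1+|\alpha|^{-1}\big)\|w\|_*\|w'\|_*.
$$
By the limiting argument of Step 3 above, (b) will follow if $\|v\|_*\lesssim\|f\|$ uniformly in $K$.

\smallskip
3. Condition \eqref{I}, with $\lambda=2^k$, implies
\begin{equation}\label{Id}
\sup_k\sum_{j>-k}2^{r(j+k)}\psi_j^2\varphi_k^2<\infty,\qquad\text{hence}\quad\omega_n\lesssim2^{-rn/2}.
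\end{equation}
Using ${\sf Id}=E_n+\sum_{0\le d<n}(E_d-E_{d+1})$ on each $v_n$, we write
$$
v=v_0+\sum_{n\ge1}E_nv_n+\sum_{d\ge0}\sum_kw_{dk},\qquad w_{dk}:=\sum_{j>d-k}(E_d-E_{d+1})v_{jk}.
$$
By \eqref{star} and \eqref{low}, $\|v_0\|_*\lesssim\|f\|$. By \eqref{star}, \eqref{diag} with $d=n$, and \eqref{Id},
$$
\|E_nv_n\|_*\lesssim2^{(r-1)n/2}\omega_nc_n\lesssim2^{-n/2}\|f\|,
$$
which is summable in $n$. Finally, \eqref{star}, \eqref{blocks} and \eqref{Id} give
$$
\|w_{dk}\|_*\lesssim2^{-d/2}\sum_{j>-k}2^{r(j+k)/2}\psi_j\varphi_ka_{jk}\lesssim2^{-d/2}\Big(\sum_ja_{jk}^2\Big)^{1/2}.
$$
The vector $w_{dk}$ has $\bT$-support in $[C_02^{rk-d-1},C_02^{rk-d+2r}]$. So, for fixed $d$ and $l$, the number of indices $k$ with $Q_lw_{dk}\ne0$ is bounded by an absolute constant. It follows that
$$
\Big\|\sum_kw_{dk}\Big\|_*^2\lesssim\sum_k\|w_{dk}\|_*^2\lesssim2^{-d}\|f\|^2,
$$
and we conclude by summing the square roots over $d$.
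\end{proof}

\begin{Corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $r/2<\theta<M/2$, then $V=[x]^{-\theta}\D^{-\theta}$ satisfies \eqref{S} and \eqref{R} for every homogeneous $H$.
\item[(ii)] Let $V=(1+[x])^{-\sigma}(1+\D)^{-r/2}$ with $\sigma>r/2$, or let $N\ge2$ and $V=\one_{B_1}\D^{-r/2}$. Then \eqref{S} and \eqref{R} hold for every left invariant homogeneous $H$, while \eqref{S} fails for some positive injective $H$ of any prescribed order.
\item[(iii)] If $N\ge2$, every left invariant homogeneous $H$ satisfies \eqref{end}.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (i), condition \eqref{H} means $\theta<M/2$, and $\omega(s)=s^{-\theta}$. In (ii), condition \eqref{H} holds in the first case because both functions are bounded, and in the second because $\psi(\rho)\le\rho^{-r/2}$ and $r<M$. Condition \eqref{I} follows from $\varphi(\lambda)^2\lambda^r\le1$ and $\int_0^\infty\psi^2\rho^{r-1}d\rho<\infty$. The choice $\lambda=s$ shows that $\omega(s)\gtrsim s^{-r/2}$, so \eqref{U} fails; the negative assertion follows from Theorems \ref{main} and \ref{factor}. For (iii), conjugate $\one_{B_1}\D^{-r/2}$ by dilations and left translations, and use Lemma \ref{kato}.
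\end{proof}

The counterexamples obtained so far are either abstract or, like $T$, very degenerate. We now show that hypoellipticity does not enlarge the range of \eqref{power}. Let $H$ be positive and homogeneous of order $\alpha$, commuting with $\D$, and such that $H\asymp\D^\alpha$. We denote by $\Sigma(H)$ the set of $\theta\ge0$ for which \eqref{power} holds on $\cH_c$. If $\theta\in\Sigma(H)$ and $J\subset(0,\infty)$ is a compact interval, the choice $u=\D^\theta H^{-1/2}w$ gives
\begin{equation}\label{loc}
\int_\R\big\|[x]^{-\theta}e^{itH}w\big\|^2dt\le C_J\|w\|^2\quad\text{for all $w$ with $\D$-support in $J$}.
\end{equation}
Take $w=\kappa_0$. By (F2), applied to a function equal to $1$ on $[1,4]$, the solution $e^{itH}w$ is continuous in $(t,x)$. It does not vanish at $(0,{\sf e})$, so \eqref{loc} forces $\theta<M/2$. Therefore
\begin{equation}\label{between}
(r/2,M/2)\subset\Sigma(H)\subset[0,M/2).
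\end{equation}
Below, $\chi_R:=\chi\circ\delta_{1/R}$, where $\chi\in C_c^\infty(\G)$ is supported in $B_2$ and equals $1$ near $B_1$.

\begin{Proposition}\label{rockland}
On every graded group there is a positive Rockland operator $H$, commuting with $\D$ and comparable to a power of $\D$, such that $\Sigma(H)=(r/2,M/2)$.
\end{Proposition}

\begin{proof}
1. Kirillov's construction provides an irreducible representation $\pi$ with $d\pi(X_N)=i$. By (F3) there is a smooth unit vector $h$ with $d\pi(\cR)h=\mu h$, $\mu>0$. The function $\phi(x):=\la\pi(x)h,h\ra$ is bounded, as are all its left invariant derivatives, and $\cR\phi=\mu\phi$, $T\phi=\phi$. We define
$$
\Gamma:=\cR^r-\mu^rT^q,\qquad p:=2qr,\qquad H:=\Gamma^{2r}+T^p.
$$
Then $\Gamma\phi=0$, and $H$ is a positive left invariant differential operator, homogeneous of degree $pr$. Suppose that $d\pi'(H)h'=0$ for a non-zero smooth vector $h'$ of an irreducible representation $\pi'$. Then $d\pi'(\Gamma)^rh'=0$ and the scalar $d\pi'(T)$ vanishes. Hence $d\pi'(\cR)^{r^2}h'=0$ and $\pi'$ is trivial. So $H$ is a Rockland operator. By essential self-adjointness, it coincides with the corresponding function of the commuting pair $(\cR,T)$. Since $(a-\mu^rb)^{2r}+b^{2r}\asymp a^{2r}+b^{2r}$ and $|T|\lesssim\D^r$, we have $H\asymp\D^{pr}$.

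\smallskip
2. Let $\Lambda(R):=\sum_Y\|Y\phi\|_{L^2(B_R)}$, where $Y$ runs over the products of the $X_i$ of total weight at most $qr$, including the identity. Since $0<\Lambda(R)\lesssim R^{M/2}$, there is a sequence $R\to\infty$ along which $\Lambda(2R)\le2^M\Lambda(R)$; we only consider such $R$. Each derivative of $\chi_R$ of positive order is $O(R^{-1})$. By (F1) and Leibniz's rule,
$$
\Lambda(2R)\lesssim\sum_Y\|Y(\chi_R\phi)\|\lesssim\|\chi_R\phi\|+\|\cR^r(\chi_R\phi)\|\lesssim\|\chi_R\phi\|+R^{-1}\Lambda(2R).
$$
Thus $\Lambda(2R)\lesssim\|\chi_R\phi\|$ for large $R$. By Leibniz's rule again, the unit vector $v:=\chi_R\phi/\|\chi_R\phi\|$ satisfies
\begin{equation}\label{quasi}
\|\Gamma v\|+\|(\cR-\mu)v\|\lesssim R^{-1},\qquad\|T^{p-1}v\|\lesssim1.
\end{equation}

3. Let $R^r\le t\le R^{3r/2}$. The operator $e^{itT^p}$ acts only in the variable $x_N$, so $e^{itT^p}v$ is supported where $|x_i|\lesssim R^{\nu_i}$ for $i<N$. A Fourier transformation in $x_N$ gives
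$$
\|x_Ne^{itT^p}v\|\le\|x_Nv\|+pt\,\|T^{p-1}v\|\lesssim t.
$$
By Chebyshev's inequality there is $C_2$, independent of $R$ and $t$, such that $e^{itT^p}v$ has norm at least $3/4$ on $B_{C_2t^{1/r}}$. From $|e^{iy}-1|\le2|y|^{1/2r}$ and \eqref{quasi} we get
$$
\|e^{itH}v-e^{itT^p}v\|\le2\,t^{1/2r}\|\Gamma v\|\lesssim R^{-1/4}.
$$
Fix a compact interval $J\subset(0,\infty)$ with $\mu^{1/q}$ in its interior and put $w:=\one_J(\D)v$. By \eqref{quasi}, $\|w-v\|\lesssim R^{-1}$. So, for large $R$, $e^{itH}w$ has norm at least $1/2$ on $B_{C_2t^{1/r}}$. For $0\le\theta\le r/2$ we deduce
$$
\int_\R\big\|[x]^{-\theta}e^{itH}w\big\|^2dt\gtrsim\int_{R^r}^{R^{3r/2}}\frac{dt}t=\frac r2\log R.
$$
As $\|w\|\le1$, this contradicts \eqref{loc}. Now use \eqref{between}.
\end{proof}

\section{Sharp smoothness for sublaplacians on stratified groups}\label{stratified}

Suppose now that $\fv_1$ generates $\g$ and that $r\ge2$. We take $\cR=\Delta:=-\sum_{\nu_i=1}X_i^2$, and we give $\fv_1$ the scalar product for which these $X_i$ are orthonormal. For $\ell\in\fv_2^*$, let $J_\ell$ be the skew-symmetric map in $\fv_1$ defined by $J_\ell X\cdot Y=\ell([X,Y])$. Note that $\theta\in\Sigma(\Delta)$ means that $[x]^{-\theta}\Delta^{(1-\theta)/2}$ is $\Delta$-smooth. A gain of derivatives would correspond to $\theta<1$.

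\begin{Theorem}\label{sub}
\begin{enumerate}
\item[(i)] One always has $(r/2,M/2)\subset\Sigma(\Delta)\subset[1,M/2)$.
\item[(ii)] For each $r\ge2$ there is a stratified group of step $r$ on which every sublaplacian satisfies $\Sigma(\Delta)=(r/2,M/2)$. There is also a stratified group of step $r$ with a sublaplacian such that $1\in\Sigma(\Delta)$.
\item[(iii)] Let $r=2$. If some $J_\ell$ is invertible, then $\Sigma(\Delta)=(1,M/2)$. Otherwise $\Sigma(\Delta)=[1,M/2)$.
\end{enumerate}
\end{Theorem}

We write $x=(z,y)$, where $y\in\fv_r$ and $z$ collects the other coordinates. The Fourier transformation in $y$, denoted by $w\mapsto\widetilde w(z,\ell)$, decomposes $\Delta$ into operators $\Delta_\ell$, $\ell\in\fv_r^*$, acting in the variable $z$. We set $D_y:=-i\nabla_y$.

\begin{Lemma}\label{wave}
Suppose that $\Delta w=\varepsilon(D_y)w$ for some non-zero $w\in\Dom\Delta$ and some bounded Lipschitz function $\varepsilon:\fv_r^*\to\R$. Then $\Sigma(\Delta)=(r/2,M/2)$.
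\end{Lemma}

\begin{proof}
The two operators commute. So we may assume that $w\in\cH_c$ and $\|w\|=1$, and we have $e^{it\Delta}w=e^{it\varepsilon(D_y)}w$. Choose a unit vector $g\in C_c^\infty(\G)$ with $\|g-w\|\le1/4$. The function $e^{it\varepsilon(D_y)}g$ is supported where $z$ lies in a fixed compact set, and $\||y|e^{it\varepsilon(D_y)}g\|\lesssim t$ for $t\ge1$. By Chebyshev's inequality, $e^{it\Delta}w$ has norm at least $1/2$ on $B_{Ct^{1/r}}$ for all $t\ge1$. So the integral in \eqref{loc} diverges if $\theta\le r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
1. For (i), by \eqref{between}, we have to exclude $\theta<1$. Fix $\ell\in\fv_2^*\setminus\{0\}$. There is an orthonormal basis $\{Y_i\}$ of $\fv_1$ and an integer $n\ge1$ such that $\ell([Y_i,Y_{n+i}])=b_i>0$ for $i\le n$, while $\ell$ vanishes on the brackets of all the other pairs. Put $b_{n+i}:=b_i$. Consider the Schr\"odinger representation in $L^2(\R^n,d\xi)$ given by
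$$
d\pi(Y_k)=\sqrt{b_k}\,\partial_{\xi_k},\qquad d\pi(Y_{n+k})=i\sqrt{b_k}\,\xi_k\quad(k\le n),\qquad d\pi|_{\fv_2}=i\ell,
$$
with $d\pi=0$ on the remaining $Y_k$ and on the higher layers. Then $d\pi(\Delta)=\sum_{k\le n}b_k(-\partial_{\xi_k}^2+\xi_k^2)$. Let $h$ be its Gaussian ground state, $\mu$ the eigenvalue and $\phi(x):=\la\pi(x)h,h\ra$. Since $\xi_kh$ is an eigenvector with eigenvalue $\mu+2b_k$, we have
$$
(\Delta-\mu)\phi=0,\qquad(\Delta-\mu)Y_i\phi=2b_iY_i\phi\quad(i\le2n),\qquad Y_i\phi=0\quad(i>2n).
$$
Define
$$
v_R:=\chi_R\phi+\sum_{i\le2n}b_i^{-1}(Y_i\chi_R)(Y_i\phi).
$$
In $(\Delta-\mu)v_R$ the terms with exactly one derivative on $\chi_R$ cancel. Each remaining term carries at least two, and hence a factor $O(R^{-2})$. In the $2n$ coordinates along $Y_1,\dots,Y_{2n}$, the function $|\phi|$ is a Gaussian, independent of the other coordinates, and each left invariant derivative of $\phi$ is dominated by a Gaussian. So all these derivatives have norm $O(R^{M/2-n})$ on $B_{2R}$, while $\|\chi_R\phi\|\asymp R^{M/2-n}$.

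Consequently, for large $R$, the unit vector $v:=v_R/\|v_R\|$ is supported in $B_{2R}$ and $\|(\Delta-\mu)v\|\lesssim R^{-2}$. Let $w:=\one_J(\D)v$, where $J\subset(0,\infty)$ is a fixed compact interval around $\sqrt\mu$. Then $\|w-v\|\lesssim R^{-2}$, and $e^{it\Delta}w$ has norm at least $1/2$ on $B_{2R}$ for $|t|\le cR^2$. Now \eqref{loc} gives $R^{2-2\theta}\lesssim1$, that is, $\theta\ge1$.

\smallskip
2. For the first assertion of (ii) we use a variant of the familiar cotangent construction. Let $\fh=\fh_1\oplus\dots\oplus\fh_{r-1}$ be the algebra of strictly upper triangular $r\times r$ matrices. It is stratified and its center is $\fh_{r-1}$. Let $\partial$ be the derivation equal to $k$ on $\fh_k$, and let $\fs:=\R\partial\ltimes\fh$, graded by $\fs_0=\R\partial$ and $\fs_k=\fh_k$. We regard $\fs^*$ as an Abelian algebra on which $\fh$ acts by the coadjoint action, and we set
$$
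\g:=\fh\ltimes\fs^*,\qquad\fv_k:=\fh_k\oplus\fs_{r-k}^*\quad(1\le k\le r,\ \fh_r=\{0\}).
$$
This is a grading. For $0\le k\le r-2$, no non-zero element of $\fs_k$ commutes with $\fh_1$. By duality $[\fh_1,\fs_{k+1}^*]=\fs_k^*$, so $\g$ is stratified of step $r$, with $\dim\fv_r=1$.

Define $\ell_0\in\g^*$ by $\ell_0(X+\xi):=\xi(\partial)$ for $X\in\fh$, $\xi\in\fs^*$. The subspaces $\fh$ and $\fs^*$ are isotropic for $\ell_0([\cdot,\cdot])$, and $\ell_0([X,\xi])=\xi(\partial X)$. So the radical of this form is $\fv_r$, which is therefore the center. By the theorem of Moore and Wolf \cite{MW}, the irreducible representation attached to such a functional has matrix coefficients that are square integrable modulo the center. With (F3) we obtain, for any sublaplacian and a suitable normalization of $y$, a function $\phi(z,y)=e^{iy}\phi_0(z)$ with $0\ne\phi_0\in L^2$ and $\Delta\phi=\mu\phi$. By Plancherel's theorem in $y$,
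$$
w:=\int_1^2\phi\circ\delta_{\ell^{1/r}}\,d\ell
$$
is a non-zero element of $\cH$. It satisfies $\Delta w=\varepsilon(D_y)w$, where $\varepsilon$ is any bounded Lipschitz function equal to $\mu\ell^{2/r}$ on $[1,2]$. Thus Lemma \ref{wave} applies.

For the second assertion, take any $\G'$ of step $r$, and let $\G=\G'\times\R^3$ and $\Delta=\Delta_{\G'}+\Delta_{\R^3}$. If $x''$ is the variable in $\R^3$, then $[x]^{-1}\lesssim|x''|^{-1}$, and $e^{it\Delta_{\G'}}$ commutes with $|x''|^{-1}$. Since $|x''|^{-1}$ is $\Delta_{\R^3}$-smooth \cite{KY}, we get $1\in\Sigma(\Delta)$.

\smallskip
3. Let now $r=2$, so that $\Delta_\ell=(-i\nabla_z+\frac12J_\ell z)^2$. If some $J_\ell$ is invertible, this remains true for $\ell$ in a closed ball $\Omega$. For these $\ell$, the function $\exp(-\frac14|J_\ell|z\cdot z)$ is an eigenfunction of $\Delta_\ell$. Its eigenvalue $\frac12{\rm Tr}\,|J_\ell|$ is a norm in $\ell$, hence Lipschitz. Lemma \ref{wave} applies to $\widetilde w(z,\ell):=\one_\Omega(\ell)\exp(-\frac14|J_\ell|z\cdot z)$.

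\smallskip
4. Suppose finally that $r=2$ and that no $J_\ell$ is invertible. By (i) it remains to prove that $1\in\Sigma(\Delta)$. Choose a unit vector $e(\ell)\in\ker J_\ell$, depending measurably on $\ell/|\ell|$. In each fiber let $\zeta:=e(\ell)\cdot z$ and $\Xi:=-i\partial_\zeta$. Then $\Delta_\ell=\Xi^2+\Delta_\ell'$, where $\Delta_\ell'\ge0$ acts in the variables orthogonal to $e(\ell)$. As an operator in $\cH$, $\Xi$ is injective and homogeneous of order $1$, it commutes with $\D$, and $|\Xi|\le\D$. So the projections
$$
F_l:=\one_{(2^{-l-1},2^{-l}]}\big(|\Xi|\D^{-1}\big),\qquad l\ge0,
$$
commute with $W$ and $\D$, and their sum is ${\sf Id}$. Let $w$ have $\D$-support in $[1,2]$ and put $w_l:=F_lw$. We claim that
\begin{equation}\label{claim}
\int_\R\big\|\one_{B_{2^j}}e^{it\Delta}w_l\big\|^2dt\lesssim4^j\,2^{-|j-l|/2}\|w_l\|^2,\qquad j,l\ge0.
\end{equation}
Note that $B_{2^j}$ lies in a cylinder $\{|z|\le C2^j\}$, on which $|\zeta|\le C2^j$ in every fiber.

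Let $l\le j$. The unitary operator $e^{it\Delta_\ell'}$ commutes with the functions of $\zeta$. We use the one-dimensional estimate
$$
\sup_\zeta\int_\R\big|(e^{it\Xi^2}f)(\zeta)\big|^2dt\lesssim\big\||\Xi|^{-1/2}f\big\|_{L^2(\R)}^2,
$$
a consequence of Plancherel's theorem in $t$ \cite{KPV}. We integrate it over $|\zeta|\le C2^j$ and over all the other variables. Since $|\Xi|\ge2^{-l-1}$ on $w_l$, the left-hand side of \eqref{claim} is $\lesssim2^{j+l}\|w_l\|^2$, which is enough.

Let $l>j$. Choose $\beta\in C_c^\infty(0,\infty)$ with $\beta(\lambda)=1/\lambda$ on $[1,2]$, and put $V:=\one_{B_{2^j}}\beta(\D)F_l$. Lemma \ref{local} and \eqref{comm} give $\|V^*f\|_A\lesssim4^j\|f\|$. In $L^2(\R)$, the operator $\one_{\{|\Xi|\le a\}}\one_{\{|\zeta|\le b\}}$ has Hilbert--Schmidt norm at most $(ab)^{1/2}$, so $\|V^*f\|\lesssim2^{(j-l)/2}\|f\|$. By \eqref{carlson}, $\|V^*f\|_\sW^2\lesssim4^j2^{(j-l)/2}\|f\|^2$. As $V\Delta^{1/2}e^{it\Delta}w_l=\one_{B_{2^j}}e^{it\Delta}w_l$, the claim follows from Theorem \ref{LAP} and Lemma \ref{kato}.

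\smallskip
5. By \eqref{claim} and Young's inequality for sequences,
$$
\int_\R\big\|\one_{\{[x]>1\}}[x]^{-1}e^{it\Delta}w\big\|^2dt\lesssim\sum_{j\ge0}\Big(\sum_{l\ge0}2^{-|j-l|/4}\|w_l\|\Big)^2\lesssim\|w\|^2.
$$
On $B_1$ we have $[x]^{-1}\le[x]^{-3/2}$, and $3/2\in\Sigma(\Delta)$ because $M\ge4$. Hence $\int\|[x]^{-1}e^{it\Delta}w\|^2dt\lesssim\|w\|^2$. By dilation, the same bound holds for vectors with $\D$-support in any interval $[2^k,2^{k+1}]$.

For $u\in\cH_c$ put $u_k:=\one_{[2^k,2^{k+1})}(\D)u$. The functions $t\mapsto[x]^{-1}e^{it\Delta}u_k$ are mutually orthogonal in $L^2(\R;\cH)$, because their Fourier transforms are supported in the intervals $[4^k,4^{k+1}]$. Summing over $k$ gives $1\in\Sigma(\Delta)$.
\end{proof}

\begin{Example}
For the Heisenberg group ${\sf H}_{2n+1}$ we find $\Sigma(\Delta)=(1,n+1)$, whereas for ${\sf H}_{2n+1}\times\R$ the range is $[1,n+3/2)$. On the free group of step two with $d\ge2$ generators, $[x]^{-1}$ is $\Delta$-smooth exactly when $d$ is odd.
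\end{Example}

\begin{Example}
The difference between our two criteria is already visible on $\R^N$. On any graded group, let $a,b\ge0$ and
$$
V=(1+[x])^{-r/2}\log^{-a}(2+[x])\,(1+\D)^{-r/2}\log^{-b}(2+\D).
$$
Here $\omega(s)\asymp s^{-r/2}(\log s)^{-\min(a,b)}$ for large $s$. So $V|H|^{1/2}$ is $H$-smooth for all homogeneous $H$ if and only if $a>1/2$ and $b>1/2$. It is $H$-smooth for all the left invariant ones if and only if $a>1/2$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BFG} H. Bahouri, C. Fermanian Kammerer and I. Gallagher, {\it Dispersive estimates for the Schr\"odinger operator on step-2 stratified Lie groups}, Anal. PDE {\bf 9} (2016), 545--574.

\bibitem{BGX} H. Bahouri, P. G\'erard and C.-J. Xu, {\it Espaces de Besov et estimations de Strichartz g\'en\'eralis\'ees sur le groupe de Heisenberg}, J. Anal. Math. {\bf 82} (2000), 93--118.

\bibitem{Be} L. Benedetto, {\it Quantum-classical correspondence and obstruction to dispersion on the Engel group}, arXiv:2408.16407.

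\bibitem{ER} A. F. M. ter Elst and D. W. Robinson, {\it Spectral estimates for positive Rockland operators}, in Algebraic Groups and Lie Groups, Cambridge Univ. Press, 1997, 195--213.

\bibitem{FMRS} L. Fanelli, H. Mizutani, L. Roncal and N. M. Schiavone, {\it Uniform resolvent estimates, smoothing effects and spectral stability for the Heisenberg sublaplacian}, arXiv:2409.11943.

\bibitem{FR} V. Fischer and M. Ruzhansky, {\it Quantization on Nilpotent Lie Groups}, Progress in Mathematics {\bf 314}, Birkh\"auser, 2016.

\bibitem{Ho} T. Hoshiro, {\it Mourre's method and smoothing properties of dispersive equations}, Comm. Math. Phys. {\bf 202} (1999), 255--265.

\bibitem{Ka} T. Kato, {\it Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. {\bf 162} (1966), 258--279.

\bibitem{KY} T. Kato and K. Yajima, {\it Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. {\bf 1} (1989), 481--496.

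\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, {\it Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. {\bf 40} (1991), 33--69.

\bibitem{Ma} M. M\u antoiu, {\it Resolvent estimates and smoothing for homogeneous operators on graded Lie groups}, arXiv:1608.07750.

\bibitem{Mau} B. Maurey, {\it Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque {\bf 11} (1974).

\bibitem{MW} C. C. Moore and J. A. Wolf, {\it Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. {\bf 185} (1973), 445--462.

\bibitem{Mu} B. Muckenhoupt, {\it Hardy's inequality with weights}, Studia Math. {\bf 44} (1972), 31--38.

\bibitem{RSu1} M. Ruzhansky and M. Sugimoto, {\it Smoothing properties of evolution equations via canonical transforms and comparison principle}, Proc. London Math. Soc. {\bf 105} (2012), 393--423.

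\bibitem{RSu2} M. Ruzhansky and M. Sugimoto, {\it Smoothing estimates for non-dispersive equations}, Math. Ann. {\bf 365} (2016), 241--269; arXiv:1508.00444.

\bibitem{Wa} B. G. Walther, {\it Regularity, decay, and best constants for dispersive equations}, J. Funct. Anal. {\bf 189} (2002), 325--335.

\end{thebibliography}

\end{document}
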